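# ON A SHORT CONSTRUCTION OF A CLUB OF FORMER REGULARS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gitik showed that if $o(\kappa)=\kappa+1$, then a club of former regulars can be added to $\kappa$ while all cardinals and the measurability of $\kappa$ are preserved. A short self-contained proof is given. The Prikry and Magidor type forcings of the original proof are replaced by algebras of fixed points of Boolean homomorphisms. The same homomorphisms provide the club shooting forcing with a $\kappa$-closed direct extension order.

Let $\kappa$ be measurable. The problem is to add a club in $\kappa$ whose members are regular in the ground model, keeping $\kappa$ measurable and collapsing no cardinals. Mitchell [Mi1] did this with Radin forcing [Ra], from a weak repeat point. Gitik [Gi2, Theorem 1.2] lowered the assumption to $o(\kappa)=\kappa+1$, and showed that $o(\kappa)\ge\kappa$ in the core model is necessary.

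Gitik's proof starts from the forcings $\mathcal P(\alpha,\beta)$ of [Gi1], whose long construction it quotes. Club shooting at $\alpha$ is combined with each of them, which yields direct extension orders that are only $\beta$-closed for the various $\beta<\alpha$. A new kind of iteration keeps track of these $\beta$'s. Measurability is then recovered from a direct limit of ultrapowers and core model theory. None of these ingredients is needed below. We use the ordinary Easton support iteration of Prikry type forcings, whose properties we prove, and three short lemmas on homomorphisms (1.9–1.11).

Later constructions aim at additional properties. Mitchell [Mi2] reproved the theorem with a forcing that factors as a product. Gitik and Jirattikansakul [Gi-Ji] treat an inaccessible $\kappa$ without changing cofinalities off the club. Jakob, Kaplan and Poveda [Ja-Ka-Po] extend Gitik's machinery to a homogeneous iteration with nonstationary support. Their scheme already asks for $\alpha$-closure at stage $\alpha$, on a directly dense set. Our aim is only a simpler proof.

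Several ideas are borrowed. The iteration and the method of Lemma 1.7 come from [Gi1]. The overall plan comes from [Gi2], as does the idea of attaching to a club condition some data that matter only for direct extensions. Preparing for all suitable forcings at once follows [Gi-Sh], [Ap-Gi] and [Ha]. The algebra of Lemma 1.9 is an abstract relative of the forcings of [Ma] and [Gi1], and its completeness is proved by Tarski's fixed point argument [Ta]. Lemma 1.11 is related to Zapletal's use of measures to win cut and choose games on club shooting algebras [Za].

## 1. The Forcing Construction

**Theorem 1.1** (Gitik). *Assume GCH and $o(\kappa)=\kappa+1$. Then in some cardinal preserving generic extension*

1. *$\kappa$ is measurable;*
2. *there is a club in $\kappa$ whose members are regular, and even inaccessible, in $V$.*

These are the hypotheses of the original. GCH is not displayed in the statement in [Gi2], but the proof there works over the core model and lists dense sets in order type $\kappa^+$. The theorem is quoted with GCH in [Mi2]. As in [Gi1] and [Gi2], $o(\kappa)$ refers to a coherent sequence of measures. We use only that there are normal measures $\langle U_\xi\mid\xi\le\kappa\rangle$ on $\kappa$ which are *increasing*, that is, $U_\xi\in\mathrm{Ult}(V,U_\eta)$ for $\xi<\eta$.

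Throughout, $V$ satisfies GCH and $E$ is the class of its inaccessibles. Forcing notions are preorders, and $q\le p$ means that $q$ is stronger. An order is $\mu$-closed if decreasing sequences of length less than $\mu$ have lower bounds.

The plan is as follows. At each inaccessible $\alpha$ the generic will choose an arbitrary Prikry type forcing with an $\alpha$-closed direct extension order. We show that at stage $\kappa$, shooting a club through $E$ is one of the available choices, both in $V$ and in the ultrapower by $U_\kappa$. The usual master condition argument then gives measurability.

We begin with the iteration.

**Definition 1.2.** A triple $\langle Q,\le,\le^*\rangle$ of rank below $\alpha+\omega$, with preorders $\le^*\,\subseteq\,\le$, is *$\alpha$-good* if

- (a) for every $q\in Q$ and every statement $\sigma$ of the forcing language of $\langle Q,\le\rangle$, some $q'\le^*q$ decides $\sigma$;
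- (b) $\le^*$ is $\alpha$-closed;
- (c) every antichain of $\langle Q,\le\rangle$ has size at most $\alpha$.

By (a) and (b) such a forcing adds no bounded subsets of $\alpha$. So by (c) it preserves cardinals.

**Definition 1.3.** We define $P_\alpha$ by recursion. In the extension by $P_\nu$, for $\nu\in E$, let $Q_\nu$ be the disjoint sum of all $\nu$-good forcings, with a new element $1$ on top in both orders. For $\nu\notin E$ let $Q_\nu=\{1\}$. Each $Q_\nu$ satisfies (a) and (b) and preserves cardinals.

A condition $p\in P_\alpha$ is a function whose domain is a subset of $E\cap\alpha$ bounded below every inaccessible, such that each $p(\nu)$ is a $P_\nu$-name for an element of $Q_\nu$. Names are taken of least possible rank. Off the domain we read $p(\nu)=1$.

Say that $q$ is *direct over $p$ at $\nu$* if $q{\restriction}\nu\Vdash q(\nu)\le^*p(\nu)$. Set

- $q\le p$ if $q{\restriction}\nu\Vdash q(\nu)\le p(\nu)$ for all $\nu$, and $q$ is direct over $p$ at all but finitely many $\nu$;
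- $q\le^*_\gamma p$ if $q$ is direct over $p$ at all $\nu$, and $q{\restriction}\gamma=p{\restriction}\gamma$.

We write $G_\alpha$, or just $G$, for a generic subset of $P_\alpha$. Three elementary facts will be used.

**Fact 1.** $P_{\gamma+1}$ is equivalent to $P_\gamma*\dot Q_\gamma$. If $p\in P_\alpha$ and $r\le p{\restriction}\gamma$ in $P_\gamma$, then $r\cup p{\restriction}[\gamma,\alpha)\le p$. Hence generics for $P_\alpha$ restrict to generics for $P_\gamma$. Conversely, a generic for $P_\gamma$ containing $p{\restriction}\gamma$ can be extended, by further forcing, to one for $P_\alpha$ containing $p$.

**Fact 2.** By induction, $P_\beta\in V_\lambda$ whenever $\beta<\lambda\in E$. So $P_\alpha\subseteq V_\alpha$ for inaccessible $\alpha$, and $|P_\alpha|\le2^\alpha=\alpha^+$ when $\alpha$ is a limit of inaccessibles.

**Fact 3.** If $\mu<\gamma$ is a cardinal, then $\le_\gamma^*$ is $\mu^+$-closed.

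To see this, let $\langle p_i\rangle$ be decreasing, of length less than $\mu^+$. The union of the domains is again an allowed domain. Let $q$ agree with the $p_i$ below $\gamma$. For $\nu\ge\gamma$ in the union, let $q(\nu)$ name a $\le^*$-lower bound of the $p_i(\nu)$ if there is one. Inductively $q{\restriction}\nu$ extends every $p_i{\restriction}\nu$, so it forces that there is one.

**Lemma 1.4.** *Let $\alpha$ be a limit ordinal, $1<\gamma<\alpha$, $p\in P_\alpha$, and let $D\subseteq P_\alpha$ be dense. Suppose that $\operatorname{cf}\alpha<\gamma$ or $\operatorname{dom}p\subseteq\gamma$. Then there are $q\le^*_\gamma p$, a cardinal $\mu<\gamma$, ordinals $\beta_i\in[\gamma,\alpha)$ and sets $S_i\subseteq D$ with $|S_i|\le|P_{\beta_i}|$, for $i<\mu$, such that $q$ forces:*

1. *if $s\in S_i$ and $s{\restriction}\beta_i\in G$, then $s\in G$;*
2. *$G$ meets $\bigcup_{i<\mu}S_i$.*

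**Proof.** In the first case let $\mu=\operatorname{cf}\alpha$ and let the $\beta_i$ be cofinal in $\alpha$. In the second let $\mu=1$ and $\beta_0=\gamma$. We build a $\le^*_\gamma$-decreasing sequence $\langle p_i\mid i\le\mu\rangle$ with $p_0=p$, using Fact 3 at limits, and put $q=p_\mu$.

Given $p_i$, consider the $s\le p_i$ in $D$ which are direct over $p_i$ at all $\nu\ge\beta_i$. Let $S_i$ be a maximal family of them with pairwise incompatible restrictions to $\beta_i$. Let $p_{i+1}$ agree with $p_i$ below $\beta_i$. For $\nu\ge\beta_i$ let $p_{i+1}(\nu)$ name $s(\nu)$ if $s\in S_i$ and $s{\restriction}\beta_i\in G$, and $p_i(\nu)$ if there is no such $s$. The union of the domains involved is allowed, by Fact 2.

For $\beta_i\le\nu\le\alpha$ and $s\in S_i$, any common extension of $p_{i+1}{\restriction}\nu$ and $s{\restriction}\beta_i$ extends $s{\restriction}\nu$. For $\nu<\alpha$ this shows that $p_{i+1}$ is direct over $p_i$ at $\nu$. For $\nu=\alpha$ it gives (1).

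For (2), let $t\le q$ be in $D$. In either case there is an $i$ such that $t$ is direct over $p_i$ at all $\nu\ge\beta_i$. By maximality, $t{\restriction}\beta_i$ is compatible with $s{\restriction}\beta_i$ for some $s\in S_i$. By (1), an extension of $t$ forces $s\in G$. $\square$

Say that $q$ *reduces* a statement $\sigma$ *to* $\gamma$ if, for some $I\subseteq P_\gamma$, it forces "$\sigma$ iff $G$ meets $I$".

**Lemma 1.5.** *For all $\gamma\le\alpha$, $p\in P_\alpha$ and $\sigma$, some $q\le^*_\gamma p$ reduces $\sigma$ to $\gamma$.*

**Proof.** We use induction on $\alpha$. The case $\gamma=\alpha$ is trivial. If $\gamma\le\beta<\alpha$ and $I\subseteq P_\beta$, then "$G$ meets $I$" can be reduced to $\gamma$: apply the induction hypothesis to the part of the condition below $\beta$ and keep the rest. So it suffices to treat all sufficiently large $\gamma<\alpha$.

If $\alpha=\gamma+1$, replace $p(\gamma)$ by a name for a direct extension of it deciding $\sigma$.

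Let $\alpha$ be a limit. If $\operatorname{dom}p$ is unbounded in $\alpha$, then $\alpha$ is singular. So Lemma 1.4 applies for all large $\gamma$, with $D$ the set of conditions deciding $\sigma$. The resulting $q$ forces that $\sigma$ holds iff $G$ meets one of the sets
$$I_i=\{s{\restriction}\beta_i\mid s\in S_i,\ s\Vdash\sigma\}\qquad(i<\mu).$$
Using Fact 3, reduce the statements "$G$ meets $I_i$" to $\gamma$ one after another. The union of the resulting subsets of $P_\gamma$ is as required. $\square$

**Lemma 1.6.** *Each $P_\alpha$ preserves cardinals. If $\kappa$ is Mahlo, then $P_\kappa$ is $\kappa$-c.c. and keeps $\kappa$ inaccessible.*

**Proof.** Let $\mu<\alpha$ be a cardinal and let $\dot x$ name a subset of $\mu$. By Lemma 1.5 and Fact 3, densely many conditions reduce all the statements "$\xi\in\dot x$" to $\mu+1$. Thus every subset of $\mu$ in $V[G_\alpha]$ lies in $V[G_{\mu+1}]$.

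Now use induction on $\alpha$. Only the case where $\alpha$ is a limit of inaccessibles needs an argument. Cardinals $\le\alpha$ are preserved by the previous paragraph and the induction hypothesis. By Fact 2 it remains to consider $\alpha^+$ for singular $\alpha$. If it were collapsed, some $p$ would force that $\dot f:\lambda\to(\alpha^+)^V$ is cofinal, for some $\lambda<\alpha$. Fix $\gamma<\alpha$ above $\lambda$ and $\operatorname{cf}\alpha$. Apply Lemma 1.4 successively to the sets of conditions deciding $\dot f(\xi)$, for $\xi<\lambda$. A lower bound forces the range of $\dot f$ into a ground model set of size at most $\alpha$, a contradiction.

Let $\kappa$ be Mahlo and let $p_\nu\in P_\kappa$ for $\nu\in E\cap\kappa$. By Fodor's lemma, $p_\nu{\restriction}\nu$ is constant on a stationary set. If $\nu<\nu'$ are in this set and $\operatorname{dom}p_\nu\subseteq\nu'$, then $p_\nu\cup p_{\nu'}$ extends both conditions. So $P_\kappa$ is $\kappa$-c.c. By the first paragraph and Fact 2, $\kappa$ also remains a strong limit. $\square$

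Next we describe how ultrafilters are obtained. Let $j:V\to M$ be the ultrapower by a normal measure on $\kappa$, and write $P^M_\alpha$ for the iteration defined in $M$. Then $P^M_\kappa=P_\kappa$, and $j$ is the identity on it.

Let $\lambda$ be $\kappa$ or $\kappa+1$. Suppose that a generic extension $V'$ of $V$ contains a $V$-generic $G_\lambda\subseteq P_\lambda$ and an $M$-generic $g\subseteq P^M_{\kappa+1}$. Fix $p\in j(P_\lambda)$ with $p{\restriction}(\kappa+1)=\emptyset$. A *continuation* is an $M$-generic $K\subseteq j(P_\lambda)$, in some generic extension of $V'$, which includes $g\cup\{p\}$. If $j[G_\lambda]\subseteq K$, then $j$ lifts to $j_K:V[G_\lambda]\to M[K]$.

**Lemma 1.7.** *Let $Y$ be a set with $\kappa^+$ subsets in $V[G_\lambda]$, and let $\dot e\in M$ be a $j(P_\lambda)$-name. Suppose that $j[G_\lambda]\subseteq K$ and $\dot e^K\in j_K(Y)$ for every continuation $K$. Then $V'$ contains a set $W\subseteq\mathcal P(Y)^{V[G_\lambda]}$ with the following property. For every family $\mathcal X\in V[G_\lambda]$ of at most $\kappa$ subsets of $Y$, there is a continuation $K$ such that*
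$$X\in W\iff\dot e^K\in j_K(X)\qquad(X\in\mathcal X).$$
*In particular $W$ is an ultrafilter on $\mathcal P(Y)^{V[G_\lambda]}$, and it is $\kappa$-complete for sequences in $V[G_\lambda]$.*

**Proof.** List the subsets of $Y$ in $V[G_\lambda]$ without repetition as $\langle X_i\mid i<\kappa^+\rangle$, and take a corresponding sequence of names $\langle\dot X_i\rangle\in V$. In $V$ build a $\le^*_{\kappa+1}$-decreasing sequence $\langle p_i\mid i<\kappa^+\rangle$ in $j(P_\lambda)$, starting with $p$, such that $p_{i+1}$ reduces "$\dot e\in j(\dot X_i)$" to $\kappa+1$, with witness $I_i$. This is possible by Lemma 1.5 and Fact 3 in $M$, since $M$ is closed under $\kappa$-sequences. Put
$$W=\{X_i\mid g\text{ meets }I_i\}.$$
Given $\mathcal X$, choose $\rho<\kappa^+$ above the indices of its members. By Fact 1 some continuation contains $p_\rho$, and it is as required. $\square$

We now turn to club shooting. Let $\kappa$ be Mahlo, let $G\subseteq P_\kappa$ be generic, and work in $V[G]$. Let $T$ consist of the closed bounded subsets of $\kappa$ contained in $E$, ordered by end extension. Then $|T|=\kappa$. Write $[a]$ for the set of end extensions of $a$ in $T$, and call $O\subseteq T$ *open* if $[a]\subseteq O$ for all $a\in O$. For $\nu<\kappa$ let $T_\nu=\{t\in T\mid\nu\in t\}$.

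**Definition 1.8.** A *step* is a map $h:\mathcal P(T)\to\mathcal P(T)$ which commutes with complements and with intersections of fewer than $\kappa$ sets, and which fixes every $T_\nu$. A *chain* is a sequence $\vec h=\langle h_\xi\mid\xi<\delta\rangle$ of steps, with $0\le\delta<\kappa$, such that
$$h_\xi\circ h_\eta=h_\eta\qquad(\xi<\eta<\delta).$$

One may read "$a\in h(X)$" as "almost every extension of $a$ lies in $X$". In a chain, an earlier step followed by a later one has the same effect as the later one alone.

A step is monotone. It fixes each set $\{t\in T\mid t\cap\gamma=x\}$ with $x\subseteq\gamma<\kappa$, since this is an intersection of fewer than $\kappa$ sets $T_\nu$ and complements of such sets. In particular it fixes each $[a]$, and so
$$O\subseteq h(O)\quad\text{for open }O.\tag{1}$$
In a chain, applying $h_\xi$ to both sides of an inclusion $Z\subseteq h_\eta(Z)$ gives:
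$$\text{if }\xi\le\eta\text{ and }Z\subseteq h_\eta(Z),\text{ then }h_\xi(Z)\subseteq h_\eta(Z).\tag{2}$$

**Lemma 1.9.** *Let $\vec h$ be a chain, and let $B=\{X\subseteq T\mid h_\xi(X)=X\text{ for all }\xi\}$.*

1. *$B$ is a complete Boolean algebra under inclusion. Its complements, and its meets of fewer than $\kappa$ elements, are the set-theoretic ones.*
2. *Forcing with $B$ is equivalent to a $\kappa$-good forcing.*
3. *If $H\subseteq B$ is generic and $b=\{\nu\mid T_\nu\in H\}$, then $b\cup\{\kappa\}$ is a closed set of ordinals contained in $E$.*

**Proof.** Clearly $B$ is closed under complements and under intersections of fewer than $\kappa$ sets. Call $Z$ *growing* if $Z\subseteq h_\xi(Z)$ for all $\xi$. Any union of growing sets is growing. If $Z$ is growing, then so is $h_\eta(Z)$: it is fixed by $h_\xi$ for $\xi<\eta$, while for $\xi\ge\eta$ formula (2) gives
$$h_\eta(Z)\subseteq h_\xi(Z)\subseteq h_\xi(h_\eta(Z)).$$
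Given $\mathcal S\subseteq B$, let $Z$ be the largest growing set contained in all members of $\mathcal S$. Each $h_\eta(Z)$ is again such a set, so $h_\eta(Z)=Z$. Thus $Z\in B$. Members of $B$ are growing, so $Z$ is the infimum of $\mathcal S$.

For the second part, take the pairs $(X,a)$ with $a\in X\in B$. Let $(X',a')\le(X,a)$ if $X'\subseteq X$, and call the extension direct if also $a'=a$. This forcing is equivalent to $B$. Its direct order is $\kappa$-closed, by taking intersections. Given $\sigma$, the point $a$ lies in $X\cap\|\sigma\|$ or in $X\setminus\|\sigma\|$, and this gives a direct extension deciding $\sigma$. Antichains correspond to families of disjoint nonempty subsets of $T$, so they have size at most $\kappa$.

For the third part, fix $\gamma<\kappa$. The sets $\{t\mid t\cap\gamma=x\}$ belong to $B$ and partition $T$, so one of them is in $H$. Any $t$ in that set satisfies $t\cap\gamma=b\cap\gamma$. Since $t$ is closed and contained in $E$, and $\gamma$ was arbitrary, we are done. $\square$

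If $M$ is the ultrapower of $V$ by a normal measure on $\kappa$, then $M[G]$ is closed under $\kappa$-sequences in $V[G]$, because $|P_\kappa|=\kappa$. So the two models have the same $T$ and the same $\mathcal P(T)$, and they agree on which members of $M[G]$ are steps or chains.

**Lemma 1.10.** *Let $j:V\to M$ be the ultrapower by a normal measure on $\kappa$. Let $\vec h\in M[G]$ be a chain and let $D\subseteq T$ be dense. Then in $V[G]$ there is a step $h$ such that $\vec h^\frown h$ is a chain and $h(D)=T$.*

**Proof.** The algebra $B$ of $\vec h$ is the same in $V[G]$ and in $M[G]$. Let $H\subseteq B$ be generic over $V[G]$, and let $b$ be as in Lemma 1.9. By that lemma in $M[G]$, $B$ is equivalent to one of the summands at stage $\kappa$ of the iteration of $M$. So $G*H$ yields an $M$-generic $g\subseteq P^M_{\kappa+1}$ with $b\in M[g]$.

We apply Lemma 1.7 with $V'=V[G][H]$, $\lambda=\kappa$, $p=\emptyset$ and $Y=T$. For every continuation $K$ we have $j[G]=G\subseteq K$. Also $b\cup\{\kappa\}\in j_K(T)$, and $j_K(D)$ is dense in $j_K(T)$. Fix names $\dot b\in M$ and $\dot D\in V$ for $b$ and $D$. Let $\dot e\in M$ name an end extension of $\dot b\cup\{\kappa\}$ in $j(\dot D)$, whenever there is one.

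We obtain in $V[G][H]$ an ultrafilter $W$ on $\mathcal P(T)^{V[G]}$, $\kappa$-complete for sequences in $V[G]$, such that
$$D\in W,\qquad\text{and}\qquad T_\nu\in W\iff\nu\in b\iff T_\nu\in H.$$
Since $H$ was arbitrary, some $B$-name $\dot W\in V[G]$ is forced to have these properties. Define
$$h(X)=\|\check X\in\dot W\|\in B.$$
By the first part of Lemma 1.9, $h$ commutes with complements and with intersections of fewer than $\kappa$ sets. Also $h(T_\nu)=T_\nu$ and $h(D)=T$. The values of $h$ lie in $B$, so $h_\xi\circ h=h$ for all $\xi$. $\square$

**Lemma 1.11.** *Suppose that $V$ has an increasing sequence $\langle U_\xi\mid\xi<\kappa\rangle$ of normal measures on $\kappa$. Then in $V[G]$ the forcing $T$ is equivalent to a $\kappa$-good forcing $R$.*

**Proof.** Let $j_\xi:V\to M_\xi$ be the ultrapower by $U_\xi$. Each $M_\eta$ contains all functions from $\kappa$ to $V_\kappa$. Hence
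$$\text{for }\xi<\eta,\quad M_\xi\text{ and }\mathrm{Ult}(M_\eta,U_\xi)\text{ have the same sets of rank below }j_\xi(\kappa).\tag{3}$$
A step or chain in $M_\xi[G]$ has a name of such rank. So it belongs to $\mathrm{Ult}(M_\eta,U_\xi)[G]\subseteq M_\eta[G]$. Call a chain *tame* if $h_\xi\in M_{\xi+1}[G]$ for each $\xi$ below its length.

**Claim 1.11.1.** *For every tame chain $\vec h$ and every dense $D\subseteq T$, there is a tame chain $\vec h^\frown h$ with $h(D)=T$.*

**Proof.** Let $\delta$ be the length of $\vec h$. All its terms are in $M_\delta[G]$, so by closure $\vec h\in M_\delta[G]$. Hence $\vec h\in\mathrm{Ult}(M_{\delta+1},U_\delta)[G]$. Apply Lemma 1.10 with $M_{\delta+1}$ as the ground model and $U_\delta$ as the measure. $\square$ of the claim.

Let $R$ consist of the triples $(O,a,\vec h)$ such that $O\subseteq T$ is open, $\vec h$ is a tame chain with a last term $h$, and $a\in h(O)$. Set
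$$(O',a',\vec h')\le(O,a,\vec h)\iff O'\subseteq O.$$
The extension is direct if in addition $a'=a$ and $\vec h$ is an initial segment of $\vec h'$.

First coordinates are nonempty, because $h(\emptyset)=\emptyset$. By the claim and (1), every nonempty open set occurs as a first coordinate. Thus $R$ is equivalent to $T$. A generic club $C$ corresponds to the set of triples whose first coordinate contains an initial segment of $C$. In particular, antichains of $R$ have size at most $\kappa$.

By (1) and (2), the relation $a\in h(O)$ remains true when $h$ is replaced by a later term of a longer chain. Both remaining requirements follow from this.

Let $\langle(O_i,a,\vec h_i)\mid i<\rho\rangle$ be directly decreasing, with $\rho<\kappa$. The union of the $\vec h_i$ is a tame chain, as $\kappa$ is regular. Add one more term $h$ by the claim. Then
$$a\in\bigcap_{i<\rho}h(O_i)=h\Big(\bigcap_{i<\rho}O_i\Big).$$
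So $\bigcap_iO_i$, together with $a$ and the new chain, is a direct lower bound.

Finally, let $(O,a,\vec h)\in R$ and let $\sigma$ be a statement. Let $O^+$ and $O^-$ be the open sets of conditions in $T$ forcing $\sigma$ and $\neg\sigma$ respectively. By the claim, add a term $h$ with $h(O^+\cup O^-)=T$. Then
$$a\in h(O)=h(O\cap O^+)\cup h(O\cap O^-).$$
So one of the triples $(O\cap O^\pm,a,\vec h^\frown h)$ is a direct extension deciding $\sigma$. $\square$

**Proof of Theorem 1.1.** Let $G\subseteq P_\kappa$ be generic, and let $C$ be the union of a generic subset of $T$ over $V[G]$. Then $C$ is a club in $\kappa$ contained in $E$. By Lemma 1.11, $V[G][C]=V[G_{\kappa+1}]$ for a generic $G_{\kappa+1}\subseteq P_{\kappa+1}$ which chooses the summand $R$ at $\kappa$. So cardinals are preserved, by Lemma 1.6. Also $2^\kappa=\kappa^+$ in $V[G][C]$, since $P_\kappa$ and $T$ have size $\kappa$.

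Let $j:V\to M$ be the ultrapower by $U_\kappa$. The sequence $\langle U_\xi\mid\xi<\kappa\rangle$ belongs to $M$. It is increasing there by (3), which holds equally for $\eta=\kappa$. So Lemma 1.11 applies in $M$ too, and $G*C$ yields an $M$-generic $g\subseteq P^M_{\kappa+1}$ with $M[g]=M[G][C]$.

Let $\dot R$ be a $P_\kappa$-name for the forcing constructed in Lemma 1.11, and let $\dot C\in M$ be a name with $\dot C^g=C$. Take $p\in j(P_{\kappa+1})$ with domain $\{j(\kappa)\}$ as follows. Its value names a member of the summand $j(\dot R)$ with first coordinate $[\dot C\cup\{\kappa\}]$ if $\dot C\cup\{\kappa\}\in j(\dot T)$, and names $1$ otherwise.

Let $K$ be a continuation. Its part below $j(\kappa)$ includes $G$, so $j$ lifts to an embedding $j'$ of $V[G]$. We have $C\cup\{\kappa\}\in j'(T)$. Since $p\in K$, the last coordinate of $K$ is generic for $j'(R)$ and gives a club $C^*$ end extending $C$. Suppose that $(O,a,\vec h)$ is in the generic for $R$. Then some $t\in O$ is an initial segment of $C$, and so $t=j'(t)\in j'(O)$ is an initial segment of $C^*$. Hence $j[G_{\kappa+1}]\subseteq K$.

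Now apply Lemma 1.7 with $V'=V[G][C]$, $\lambda=\kappa+1$, $Y=\kappa$ and $\dot e=\check\kappa$. It gives a $\kappa$-complete ultrafilter $W$ on $\kappa$ in $V[G][C]$. No singleton is in $W$, since $\kappa\notin j_K(\{\nu\})$ for $\nu<\kappa$. Thus $\kappa$ is measurable in $V[G][C]$. $\square$

## 2. On the use of the assumptions

The measures $U_\xi$ with $\xi<\kappa$ serve only to prolong chains, one step for each measure. The last measure $U_\kappa$ provides an ultrapower in which all of them are still present. No coherence between measures on different cardinals is used. We never had to determine which cofinalities change, and accordingly the construction does not give the finer control obtained in [Mi2], [Gi-Ji] or [Ja-Ka-Po].

GCH enters twice: in the bound on $|P_\alpha|$ for singular $\alpha$, and in the enumeration of length $\kappa^+$ in Lemma 1.7. We do not see how to avoid the second use.

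**Question.** Can the conclusion of Theorem 1.1, including the preservation of all cardinals, be obtained from the same sequence of measures when $2^\kappa>\kappa^+$?
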